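\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\di}{div}

\begin{document}

\title[The divergence on domains with an external cusp]{A short construction of solutions of the divergence on domains with an external cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Divergence operator, external cusps, weighted Sobolev spaces, Korn inequality}
\subjclass[2020]{Primary 26D10, 35Q30; Secondary 76D03}

\begin{abstract}
Dur\'an and L\'opez Garc\'\i a proved that $\di\uu=f$ can be solved in weighted Sobolev spaces on domains of $\R^n$ with a power type cusp of dimension $m\le n-2$, the weights being powers of the distance to the cusp.

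We give a short proof of their theorem for all $n$, $m$ and $1<p<\infty$. It uses a geometric series, linear changes of variables, and the classical unweighted result on one fixed Lipschitz domain. The lower bound that they impose on the exponent of the weight is not needed.

As an application, their weighted Korn inequality follows directly by duality.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{div}
\di\uu=f
\end{equation}
with zero boundary values, on a domain $\Om\subset\R^n$ having an external cusp. On a bounded Lipschitz domain, every $f\in L^p(\Om)$ with integral zero, $1<p<\infty$, is the divergence of a field $\uu\in W_0^{1,p}(\Om)^n$ such that
\begin{equation}\label{classic}
\|\uu\|_{W^{1,p}(\Om)}\le C\|f\|_{L^p(\Om)},
\end{equation}
see \cite{B,G}. Both the Korn inequality and the well posedness of the Stokes equations can be derived from this fact. An external cusp destroys it, as examples going back to Friedrichs show \cite{F,ADLg}.

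Dur\'an and L\'opez Garc\'\i a \cite[Theorem 4.1]{DLg} found the substitute for \eqref{classic} when the cusp is of power type and its singular set has any dimension $m\le n-2$. The norms are weighted with powers of the distance to that set. Their proof carries the problem to a convex domain by a nonlinear Piola transform. There it needs an estimate for Bogovskii's integral operator with Muckenhoupt weights, and hence the weighted theory of singular integrals. It also needs a criterion for a power of the distance to belong to $A_p$, and a Hardy inequality.

A second method is to write $f$ as a sum of functions with integral zero, each living on a good subdomain, and to add the local solutions. It originates in \cite{B} and was extended to infinite coverings in \cite{DRS,DMRT}. L\'opez Garc\'\i a \cite{Lg} developed it for coverings indexed by a tree and applied it to cusps with $m=0$ and a general profile. The work closest to ours is that of Bui, L\'opez-Garc\'\i a and Tran \cite{BLT}. They treat a planar cusp, with $p=2$, by means of dyadic strips, and their result includes all the powers of the distance for which $\int_\Om f$ makes sense. In \cite{Lg,BLT}, and in the later paper \cite{LO}, one cuts $f$ with a partition of unity and corrects each piece by terms carrying the accumulated integral of the pieces beyond it. The corrections are then estimated by a Hardy type inequality, on a chain or on a tree. When $m\ge1$ the strips must be subdivided, and the chain becomes a tree.

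We keep the plan of adding local solutions, and we use the strips of \cite{BLT}, subdivided when $m\ge1$. What we replace is the construction and the estimate of the pieces, which is where most of the work lies in those papers. The cusp is mapped into itself by an anisotropic dilation $\delta$. The operator $T$ which transports mass by $\delta^{-1}$ is a strict contraction of the weighted space, for all the exponents such that $\int_\Om f$ makes sense. Therefore
\[
f=g-Tg,\qquad\text{with}\quad g=f+Tf+T^2f+\cdots .
\]
Now, for any set $K\subset\Om$, the integral of $Tg$ over $K$ equals that of $g$ over $\delta(K)$. So $g-Tg$ is already a sum of local pieces with integral zero, and these are bounded pointwise by $|g|+|Tg|$. No partition of unity, tree, maximal function or Muckenhoupt weight appears, the Hardy inequality gives way to the geometric series above, and all the values of $m$ and $p$ are handled at once. The argument relies on the exact homogeneity of the cusp, so it does not reach the general profiles and weights of \cite{Lg,BLT}.

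In Section \ref{sec2} we recall the classical theorem, which is the only result that we use without proof, and we rescale it. Section \ref{sec3} contains the main theorem and its proof. The application to Korn inequalities is given in Section \ref{sec4}.

Throughout, $1<p<\infty$ and $p'=p/(p-1)$. For a positive continuous function $\omega$ on $\Om$, the space $L^p(\Om,\omega)$ is normed by $(\int_\Om|f|^p\omega)^{1/p}$. The subscript in $L^p_0$ indicates integral zero. The Banach space $W^{1,p}(\Om,\omega_1,\omega_2)$ is normed by
\[
\Big(\int_\Om|u|^p\omega_1+\int_\Om|Du|^p\omega_2\Big)^{1/p},
\]
and $W_0^{1,p}(\Om,\omega_1,\omega_2)$ is the closure of $C_0^\infty(\Om)$ in it. We write $\chi_E$ for the characteristic function of a set $E$.

\section{Solutions of the divergence in rescaled Lipschitz domains}\label{sec2}

The following theorem is due to Bogovskii \cite{B}; see also \cite[Theorem III.3.1]{G}.

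\begin{theorem}\label{bog}
Let $U\subset\R^n$ be a bounded Lipschitz domain. For each $f\in L_0^p(U)$ there is $\vv\in W_0^{1,p}(U)^n$ with $\di\vv=f$ and $\|\vv\|_{W^{1,p}(U)}\le C\|f\|_{L^p(U)}$, where $C$ depends only on $U$ and $p$.
\end{theorem}

Its behavior under affine maps is standard (compare \cite[Section 2]{Lg}).

\begin{lemma}\label{scale}
Let $U$ be as above, $\gamma\ge1$ and $0<h\le1$. Let $A(\xi)=\Lambda\xi+a$, where $\Lambda$ is a diagonal matrix with diagonal entries $\lambda_i\in[h^\gamma,h]$, and put $V=A(U)$. For each $f\in L_0^p(V)$ there is $\uu\in W_0^{1,p}(V)^n$ with $\di\uu=f$ and
\[
h^{-1}\|\uu\|_{L^p(V)}+h^{\gamma-1}\|D\uu\|_{L^p(V)}\le C\|f\|_{L^p(V)},
\]
where $C$ depends only on $U$ and $p$.
\end{lemma}

\begin{proof}
Let $\vv$ be the solution of $\di\vv=f\circ A$ given by Theorem \ref{bog}, and define $\uu$ by $\uu\circ A=\Lambda\vv$. Then $(\partial_ju_i)\circ A=(\lambda_i/\lambda_j)\,\partial_jv_i$. Hence $\di\uu=f$, $|\uu\circ A|\le h|\vv|$ and $|(D\uu)\circ A|\le h^{1-\gamma}|D\vv|$. The estimate follows by changing variables, since the constant Jacobian of $A$ appears on both sides.
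\end{proof}

\section{Solutions of the divergence in cuspidal domains}\label{sec3}

Fix $\gamma\ge1$ and integers $k\ge1$, $m\ge0$. Put $n=m+k+1$ and $I=(0,1)$. The domains of \cite{DLg} are
\begin{equation}\label{domain}
\Om=\{(x,y,z)\in I\times\R^k\times I^m:\ |y|<x^\gamma\},
\end{equation}
and $d_M$ denotes the distance to the cusp $M=\{\mathbf 0\}\times[0,1]^m$. In $\Om$ we have $x\le d_M\le\sqrt2\,x$, so we may use
\[
\|f\|_\beta:=\|x^\beta f\|_{L^p(\Om)}
\]
as an equivalent norm in $L^p(\Om,d_M^{p\beta})$. Set
\[
N=\gamma k+1=\gamma(n-m)-(\gamma-1).
\]
If $\beta<N/p'$, then $\int_\Om x^{-p'\beta}=c\int_0^1x^{N-1-p'\beta}\,dx$ is finite, and the H\"older inequality gives
\begin{equation}\label{L1}
\|f\|_{L^1(\Om)}\le C\|f\|_\beta .
\end{equation}

The dilation
\[
\delta(x,y,z)=(x/2,\;y/2^\gamma,\;z)
\]
maps $\Om$ onto $\Om\cap\{x<1/2\}$ and has Jacobian $2^{-N}$. For a function $g$ on $\Om$ we define $Tg=2^{-N}g\circ\delta$. Thus, for $g\in L^1(\Om)$ and every measurable $E\subset\Om$,
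\begin{equation}\label{mass}
\int_ETg=\int_{\delta(E)}g .
\end{equation}

\begin{lemma}\label{series}
If $\beta<N/p'$, every $f\in L^p(\Om,d_M^{p\beta})$ can be written as $f=g-Tg$ with
\[
\|Tg\|_\beta\le\|g\|_\beta\le\frac{\|f\|_\beta}{1-2^{\beta-N/p'}} .
\]
\end{lemma}

\begin{proof}
For any $g$, a change of variables gives
\[
\|Tg\|_\beta^p=2^{-Np}\,2^N\int_{\delta(\Om)}|g|^p(2x)^{p\beta}\le 2^{p(\beta-N/p')}\|g\|_\beta^p .
\]
So the norm of $T$ is at most $2^{\beta-N/p'}<1$, and we take $g=\sum_{j\ge0}T^jf$.
\end{proof}

We come to the main theorem. In \cite[Theorem 4.1]{DLg} it is proved for $\gamma>1$, under the additional hypothesis $\beta>-\frac{\gamma(n-m)}{p}-\frac{\gamma-1}{p'}$ and without the last assertion.

\begin{theorem}\label{main}
Let $\Om$ be the domain \eqref{domain} and $1<p<\infty$. Assume that
\[
\beta<\frac{\gamma(n-m)}{p'}-\frac{\gamma-1}{p'}=\frac N{p'}
\qquad\text{and}\qquad \eta\ge\beta+\gamma-1 .
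\]
Then, for each $f\in L_0^p(\Om,d_M^{p\beta})$, there is $\uu\in W_0^{1,p}(\Om,d_M^{p(\eta-1)},d_M^{p\eta})^n$ such that $\di\uu=f$ and
\[
\|\uu\|_{W^{1,p}(\Om,d_M^{p(\eta-1)},d_M^{p\eta})^n}\le C\|f\|_{L^p(\Om,d_M^{p\beta})},
\]
where $C$ depends only on $\gamma$, $\beta$, $\eta$, $p$ and $n$. The same is true with the larger weight $d_M^{p(\eta-\gamma)}$ in place of $d_M^{p(\eta-1)}$.
\end{theorem}

\begin{proof}
Since $0<x<1$ and $\eta-1\ge\eta-\gamma\ge\beta-1$, it suffices to find a solution in the space
\[
X=W_0^{1,p}(\Om,x^{p(\beta-1)},x^{p(\beta+\gamma-1)})^n
\]
with $\|\uu\|_X\le C\|f\|_\beta$. Write $f=g-Tg$ as in Lemma \ref{series}.

For each $h\in\{1,\frac12,\frac14,\dots\}$ and each dyadic cube $Q=z_Q+hI^m\subset I^m$, consider the cell $K$ and the larger set $U_K$ given by
\[
K=\Om\cap\{h/2<x<h,\ z\in Q\},\qquad U_K=\Om\cap\{h/4<x<h,\ z\in Q\}.
\]
(If $m=0$ there is no variable $z$, and there is one cell for each $h$.) Let $K_0$ be the cell with $h=1$. Up to null sets, the cells partition $\Om$, their images $\delta(K)$ partition $\delta(\Om)=\Om\setminus K_0$, and $U_K$ is the disjoint union of $K$ and $\delta(K)$. No point lies in more than two of the sets $U_K$. Therefore
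\[
f=g-Tg=g\chi_{K_0}+\sum_K\big(g\chi_{\delta(K)}-(Tg)\chi_K\big).
\]
Each term of the sum has integral zero by \eqref{mass}. So does $g\chi_{K_0}$, because
\[
\int_{K_0}g=\int_\Om g-\int_{\delta(\Om)}g=\int_\Om(g-Tg)=\int_\Om f=0 ,
\]
all the integrals being finite by \eqref{L1}. Adding $g\chi_{K_0}$ to the term with $K=K_0$, we get $f=\sum_Kf_K$, where $\int f_K=0$ and $|f_K|\le(|g|+|Tg|)\chi_{U_K}$. In particular,
\begin{equation}\label{pieces}
\sum_K\|f_K\|_\beta^p\le2\big(\|g\|_\beta+\|Tg\|_\beta\big)^p\le C\|f\|_\beta^p .
\end{equation}

Next, $U_K$ is the image of the fixed domain $U=\Om\cap\{x>1/4\}$ under the map
\[
(x,y,z)\mapsto(hx,\;h^\gamma y,\;z_Q+hz).
\]
The domain $U$ is Lipschitz, being the product of $I^m$ and a truncated solid of revolution whose smooth lateral surface meets its two flat ends transversally. Lemma \ref{scale} thus gives $\uu_K\in W_0^{1,p}(U_K)^n$ with $\di\uu_K=f_K$, which we extend by zero. Since $h/4<x<h$ in $U_K$, we have $\uu_K\in X$, and the estimate of that lemma, multiplied by $h^\beta$, yields
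\[
\|\uu_K\|_X\le C\|f_K\|_\beta
\]
with $C$ independent of $K$.

Finally, since the sets $U_K$ overlap at most twice, for any finite family $\mathcal F$ of cells we have
\[
\Big\|\sum_{K\in\mathcal F}\uu_K\Big\|_X^p\le2^{p-1}\sum_{K\in\mathcal F}\|\uu_K\|_X^p\le C\sum_{K\in\mathcal F}\|f_K\|_\beta^p .
\]
By \eqref{pieces}, the series $\uu=\sum_K\uu_K$ converges in $X$ and $\|\uu\|_X\le C\|f\|_\beta$. This series is locally finite in $\Om$, and so $\di\uu=\sum_Kf_K=f$.
\end{proof}

\begin{remark}
The case $m\ge1$ costs nothing extra because $\delta$ does not move $z$. The function $g\chi_{\delta(K)}-(Tg)\chi_K$ has integral zero however the strip $\{h/2<x<h\}$ is cut in that variable, and so we are free to use cubes of side $h$, as Lemma \ref{scale} requires. The estimate in Lemma \ref{series} is a discrete form of the familiar proof of Hardy's inequality by dilations and Minkowski's inequality.
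\end{remark}

\begin{remark}
The upper bound on $\beta$ cannot be relaxed, since for $\beta\ge N/p'$ the space $L^p(\Om,d_M^{p\beta})$ contains nonintegrable functions \cite[Remark 4.1]{DLg}. For the optimality of the condition $\eta\ge\beta+\gamma-1$ we refer to \cite{ADLg}.
\end{remark}

\begin{remark}
The choice $p=2$, $\beta=1-\gamma$, $\eta=0$ gives the statement from which the well posedness of the Stokes equations in $\Om$ is deduced in \cite[Section 5]{DLg}.
\end{remark}

\section{Application to weighted Korn inequalities}\label{sec4}

For a field $\vv$ let $\ve(\vv)$ be the matrix with entries $\ve_{ij}=\frac12(\partial_jv_i+\partial_iv_j)$. The next inequality is proved in \cite[Theorem 6.2]{DLg} for $\beta\ge0$, by passing to an auxiliary domain of higher dimension as in \cite{BK}. Since Theorem \ref{main} has no lower bound on the exponent, the classical duality argument now applies in $\Om$ itself.

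\begin{theorem}
Let $\Om$ be the domain \eqref{domain}, $B\subset\Om$ an open ball, $1<p<\infty$ and $\beta>-N/p$. There is a constant $C$, depending only on $\Om$, $B$, $p$ and $\beta$, such that every $\vv\in W^{1,p}(\Om,d_M^{p\beta},d_M^{p\beta})^n$ satisfies
\[
\|D\vv\|_{L^p(\Om,d_M^{p\beta})}\le C\Big\{\|\vv\|_{L^p(B)}+\|\ve(\vv)\|_{L^p(\Om,d_M^{p(\beta+1-\gamma)})}\Big\}.
\]
\end{theorem}

\begin{proof}
Fix $\varphi\in C_0^\infty(B)$ with $\int\varphi=1$. Take $\psi\in C_0^\infty(\Om)$ with $\|x^{-\beta}\psi\|_{L^{p'}(\Om)}\le1$, and put $c=\int\psi$ and $f=\psi-c\varphi$. As $-\beta<N/p$, we can use \eqref{L1} and Theorem \ref{main} with $(p',-\beta)$ in place of $(p,\beta)$. We obtain $|c|\le C$ and a field $\uu$ such that
\[
\di\uu=f,\qquad\|x^{\gamma-1-\beta}D\uu\|_{L^{p'}(\Om)}\le C .
\]
Since $f$ vanishes for small $x$, so do $g=\sum_jT^jf$ and $Tg$. Only finitely many $\uu_K$ are then different from zero, and $\uu\in W_0^{1,p'}(\Om')^n$ with $\Om'=\Om\cap\{x>a\}$ for some $a>0$. Observe that $\vv\in W^{1,p}(\Om')^n$.

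The identity $\partial_l\partial_jv_i=\partial_j\ve_{il}+\partial_l\ve_{ij}-\partial_i\ve_{jl}$ gives, first for fields in $C_0^\infty(\Om')^n$ and then, by density, for $\uu$,
\[
\int_\Om\partial_jv_i\,\di\uu=\sum_{l=1}^n\int_\Om\big(\ve_{il}\,\partial_ju_l+\ve_{ij}\,\partial_lu_l-\ve_{jl}\,\partial_iu_l\big).
\]
Hence, by the H\"older inequality,
\[
\Big|\int_\Om\psi\,\partial_jv_i\Big|=\Big|\int_\Om\partial_jv_i\,\di\uu-c\int_Bv_i\,\partial_j\varphi\Big|
\le C\big\{\|\ve(\vv)\|_{\beta+1-\gamma}+\|\vv\|_{L^p(B)}\big\}.
\]
The supremum of the left hand side over $\psi$ is $\|\partial_jv_i\|_\beta$, which proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADLg} G. Acosta, R. G. Dur\'an and F. L\'opez Garc\'\i a, \emph{Korn inequality and divergence operator: counterexamples and optimality of weighted estimates}, Proc. Amer. Math. Soc. 141 (2013), 217--232.

\bibitem{B} M. E. Bogovskii, \emph{Solution of the first boundary value problem for the equation of continuity of an incompressible medium}, Soviet Math. Dokl. 20 (1979), 1094--1098.

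\bibitem{BK} S. Buckley and P. Koskela, \emph{New Poincar\'e inequalities from old}, Ann. Acad. Sci. Fenn. Math. 23 (1998), 251--260.

\bibitem{BLT} G. Bui, F. L\'opez-Garc\'\i a and V. Tran, \emph{An application of the weighted discrete Hardy inequality}, arXiv:2002.07939.

\bibitem{DRS} L. Diening, M. R\r{u}\v{z}i\v{c}ka and K. Schumacher, \emph{A decomposition technique for John domains}, Ann. Acad. Sci. Fenn. Math. 35 (2010), 87--114.

\bibitem{DLg} R. G. Dur\'an and F. L\'opez Garc\'\i a, \emph{Solutions of the divergence and Korn inequalities on domains with an external cusp}, Ann. Acad. Sci. Fenn. Math. 35 (2010), 421--438. Statement numbers refer to arXiv:0906.2775.

\bibitem{DMRT} R. G. Dur\'an, M. A. Muschietti, E. Russ and P. Tchamitchian, \emph{Divergence operator and Poincar\'e inequalities on arbitrary bounded domains}, Complex Var. Elliptic Equ. 55 (2010), 795--816.

\bibitem{F} K. O. Friedrichs, \emph{On certain inequalities and characteristic value problems for analytic functions and for functions of two variables}, Trans. Amer. Math. Soc. 41 (1937), 321--364.

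\bibitem{G} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, New York, 2011.

\bibitem{Lg} F. L\'opez Garc\'\i a, \emph{A decomposition technique for integrable functions with applications to the divergence problem}, J. Math. Anal. Appl. 418 (2014), 79--99; arXiv:1308.4346.

\bibitem{LO} F. L\'opez-Garc\'\i a and I. Ojea, \emph{Weighted discrete Hardy inequalities on trees and applications}, arXiv:2108.11624.

\end{thebibliography}

\end{document}
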